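\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ST}{\mathsf{Sch}}
\newcommand{\tT}{\mathsf{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[Schröder trees and the antipode: a short proof]{Schröder trees and the antipode of the double tensor Hopf algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
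Celestino and Vargas expressed the antipode of the double tensor Hopf algebra as a cancellation-free sum over Schröder trees. We prove their formula by a single induction of a few lines, which identifies the defining equation of the antipode with the decomposition of a tree at its root. The proof needs no iterated coproducts, no Takeuchi formula and no analysis of cancellations.
\end{abstract}

\maketitle

\section{Introduction}

In \emph{non-commutative probability}, random variables are elements of an algebra and their moments are the values of a linear functional. Computations with moments are often simplified by passing to \emph{cumulants}. The best known are the free cumulants, which are tied to the moments by sums over non-crossing partitions \cite{NS}. Josuat-Vergès, Menous, Novelli and Thibon \cite{JMNT} refined the expression of free cumulants in terms of moments to a sum over \emph{Schröder trees}, and Arizmendi and Celestino \cite{AC} treated Boolean and monotone cumulants in the same spirit.

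\medskip

Ebrahimi-Fard and Patras \cite{EFP15,EFP18} placed these three families of cumulants in one algebraic setting, the \emph{double tensor Hopf algebra} $\tT(\tT_+(V))$. There the moments form a character, and both the free cumulants and the free Wick polynomials can be computed from its convolution inverse. This makes an explicit description of the antipode $S$ desirable.

\medskip

Such a description is the main theorem of Celestino and Vargas \cite[Thm.~6.8]{CV}: the antipode of a word is a signed sum over Schröder trees in which nothing cancels. Their proof, inspired by the forest formula of Menous and Patras \cite{MP}, consists of three inductions. The first expands the reduced coproduct of a product of words over Schröder forests. The second expands the iterated reduced coproducts over linearizations of trees. The third shows that, once this is inserted into Takeuchi's formula \cite{Tak}, only one linearization of each tree survives. Our numbering and our account of their proof refer to the arXiv text of November 2023; we have not compared it with the journal version.

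\medskip

The purpose of this note is to prove the same theorem (Theorem~\ref{thm:main}) without ever producing the terms that cancel. We start from the identity $\id*S=\epsilon$, in which $S$ acts on the \emph{second} tensor factor of the coproduct. Since $S$ reverses products, this identity says: choose a non-empty subword, and then treat the gaps that it leaves from right to left. A Schröder tree is built from its root and its subtrees in exactly this way. The only facts we quote are that $\tT(\tT_+(V))$ is a Hopf algebra and that antipodes reverse products.

\medskip

The technique is a familiar one. The closest earlier argument that we know is in \cite[Sec.~4.2]{JMNT}, where removing the root shows that the signed sum of all Schröder trees inverts the series of corollas in the group of the Schröder operad. Forest formulas in renormalization are commonly proved by checking that they invert the identity \cite[Sec.~11]{FG}; see also \cite{DEG} for cancellation-free antipodes in control theory. Antipode formulas indexed by Schröder trees were obtained by Anshelevich, Effros and Popa \cite{AEP} for the free Faà di Bruno algebra, where depth-first orders already appear, and by Méndez and Liendo \cite{ML} for Hopf algebras of set operads. The decomposition at the root also occurs in \cite[Sec.~7]{CV}, where it serves to draw consequences from the antipode formula. Our contribution is the observation that it proves the formula itself, including the order of the non-commuting factors.

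\subsection*{Organization of the paper}
Section~\ref{sec:trees} introduces Schröder trees and their decomposition at the root. Section~\ref{sec:hopf} recalls the double tensor Hopf algebra. The antipode formula is stated and proved in Section~\ref{sec:antipode}. Section~\ref{sec:applications}, which is not needed for the proof, recovers some of its known consequences.

\section{Preliminaries on Schröder trees}
\label{sec:trees}

We write $[n]=\{1,\ldots,n\}$, with $[0]=\emptyset$. The \emph{gaps} of a subset $A=\{p_1<\cdots<p_m\}$ of $[n]$ are the $m+1$ intervals
\[
J_j:=\{q\in[n]: p_j<q<p_{j+1}\},\qquad 0\le j\le m,
\]
where $p_0:=0$ and $p_{m+1}:=n+1$. Gaps are allowed to be empty. In every sum over $A$ below, $m$ stands for $|A|$ and $J_0,\ldots,J_m$ for the gaps of $A$.

\subsection{Schröder trees and their blocks}
A \emph{Schröder tree} is either the single leaf $\circ$, or the planar tree $B_+(t_0,\ldots,t_m)$ obtained by attaching Schröder trees $t_0,\ldots,t_m$, with $m\ge1$, from left to right to a new root. Let $\ST(n)$ be the set of Schröder trees with $n+1$ leaves, so that $\ST(0)=\{\circ\}$. The vertices other than the leaves are \emph{internal}, and $i(t)$ is their number.

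A \emph{sector} of $t\in\ST(n)$ is a pair of consecutive leaves. We label the sectors $1,\ldots,n$ from left to right. A sector is \emph{adjacent} to the closest common ancestor of its two leaves, and the \emph{block} $B(v)\subseteq[n]$ of an internal vertex $v$ consists of the labels of the sectors adjacent to $v$. The blocks form a partition $\pi(t)$ of $[n]$. For $n\geq1$, the block of the root is denoted by $R(t)$; it is never empty.

\subsection{Decomposition at the root}

\begin{lemma}
\label{lem:root}
Let $A\subseteq[n]$ be non-empty, with gaps $J_0,\ldots,J_m$. The trees $t\in\ST(n)$ with $R(t)=A$ are exactly the trees $B_+(t_0,\ldots,t_m)$ with $t_j\in\ST(|J_j|)$ for all $j$. In such a tree, the sectors of $t_j$ carry the labels in $J_j$, in increasing order.
\end{lemma}

\begin{proof}
Let $t=B_+(t_0,\ldots,t_\ell)$ with $t_j\in\ST(n_j)$. Two consecutive leaves of $t$ either lie in the same $t_j$, and form a sector of $t_j$, or lie in neighbouring subtrees, and form a sector adjacent to the root. From left to right we therefore meet the $n_0$ sectors of $t_0$, one sector of the root, the $n_1$ sectors of $t_1$, one sector of the root, and so on, ending with the $n_\ell$ sectors of $t_\ell$. So the gaps of $R(t)$ are the sets of labels of $t_0,\ldots,t_\ell$. Both claims follow, since a subset of $[n]$ is determined by the sequence of sizes of its gaps.
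\end{proof}

\section{The double tensor Hopf algebra}
\label{sec:hopf}

Let $V$ be a vector space, of any dimension, over a field of characteristic zero. Put
\[
\tT_+(V):=\bigoplus_{n\ge1}V^{\otimes n},\qquad
\tT(\tT_+(V)):=\bigoplus_{k\ge0}\tT_+(V)^{\otimes k}.
\]
Elementary tensors in $V^{\otimes n}$ are written as \emph{words} $w=a_1\cdots a_n$. The product of the tensor algebra $\tT(\tT_+(V))$ is written with a bar, and its unit $\uno$ is identified with the empty word. For $A=\{p_1<\cdots<p_m\}\subseteq[n]$ we set $w_A:=a_{p_1}\cdots a_{p_m}$.

The counit $\epsilon$ is the algebra morphism that vanishes on non-empty words. The coproduct is the algebra morphism given on words by
\begin{equation}
\label{eq:coproduct}
\Delta(w)=\sum_{A\subseteq[n]}w_A\otimes w^{(A)},\qquad w^{(A)}:=w_{J_0}|w_{J_1}|\cdots|w_{J_m}.
\end{equation}
The usual definition lists only the connected components of $[n]\setminus A$, which are the non-empty gaps. The two agree because an empty gap contributes the factor $\uno$.

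\begin{theorem}[\cite{EFP15}]
With these operations, $\tT(\tT_+(V))$ is a connected graded Hopf algebra.
\end{theorem}

As in every Hopf algebra \cite[Chap.~IV]{Sw}, the antipode $S$ satisfies
\begin{equation}
\label{eq:axioms}
\sum x_{(1)}|S(x_{(2)})=\epsilon(x)\uno,\qquad S(x|y)=S(y)|S(x),\qquad S(\uno)=\uno,
\end{equation}
where $\Delta(x)=\sum x_{(1)}\otimes x_{(2)}$. In particular, $S$ is determined by its values on words.

\section{The antipode of $\tT(\tT_+(V))$ from the decomposition at the root}
\label{sec:antipode}

\subsection{The monomial of a Schröder tree}
The \emph{mirrored pre-order} lists the internal vertices of a Schröder tree as follows. For $\circ$ the list is empty. For $B_+(t_0,\ldots,t_m)$ it consists of the root, followed by the lists of $t_m,t_{m-1},\ldots,t_0$.

\begin{definition}[\cite{CV}]
Let $w=a_1\cdots a_n$ and $t\in\ST(n)$. If $v_1,\ldots,v_{i(t)}$ are the internal vertices of $t$ in mirrored pre-order, we put
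\[
w_t:=w_{B(v_1)}|w_{B(v_2)}|\cdots|w_{B(v_{i(t)})}.
\]
For $n=0$ this is the empty product $\uno$.
\end{definition}

For $t=B_+(t_0,\ldots,t_m)$ with $R(t)=A$, this definition and Lemma~\ref{lem:root} give
\begin{equation}
\label{eq:wt}
w_t=w_A|(w_{J_m})_{t_m}|\cdots|(w_{J_0})_{t_0},\qquad i(t)=1+i(t_0)+\cdots+i(t_m).
\end{equation}
Figure~\ref{fig:tree} shows an example.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75,font=\small]
\draw (2,3)--(0.5,1) (2,3)--(2,0) (2,3)--(4,2)
      (0.5,1)--(0,0) (0.5,1)--(1,0)
      (4,2)--(3,0) (4,2)--(5,1)
      (5,1)--(4,0) (5,1)--(5,0) (5,1)--(6,0);
\fill (2,3) circle (3pt) (0.5,1) circle (3pt) (4,2) circle (3pt) (5,1) circle (3pt);
\foreach \x in {0,...,6} \draw[fill=white] (\x,0) circle (3pt);
\foreach \x in {1,...,6} \node at (\x-0.5,0) {$\x$};
\end{tikzpicture}
\caption{A tree $t\in\ST(6)$ with $R(t)=\{2,3\}$. The gaps are $\{1\}$, $\emptyset$ and $\{4,5,6\}$, and $w_t=a_2a_3|a_4|a_5a_6|a_1$.}
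\label{fig:tree}
\end{figure}

\subsection{The antipode formula}

\begin{theorem}[{Celestino and Vargas \cite[Thm.~6.8]{CV}}]
\label{thm:main}
For all $n\ge0$ and $a_1,\ldots,a_n\in V$, the antipode of the word $w=a_1\cdots a_n$ is
\begin{equation}
\label{eq:main}
S(w)=\sum_{t\in\ST(n)}(-1)^{i(t)}\,w_t.
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $n$. For $n=0$ both sides are $\uno$. For $n\ge1$ we have $\epsilon(w)=0$, so \eqref{eq:coproduct} and \eqref{eq:axioms} give $\sum_{A\subseteq[n]}w_A|S(w^{(A)})=0$. The term $A=\emptyset$ is $S(w)$, and $S$ reverses products. Hence
\begin{equation}
\label{eq:recursion}
S(w)=-\sum_{\emptyset\ne A\subseteq[n]}w_A|S(w_{J_m})|\cdots|S(w_{J_0}).
\end{equation}
Every gap here has fewer than $n$ elements, so the induction hypothesis yields
\[
S(w)=\sum_{\emptyset\ne A\subseteq[n]}\ \sum_{\substack{t_j\in\ST(|J_j|)\\0\le j\le m}}
(-1)^{1+i(t_0)+\cdots+i(t_m)}\,w_A|(w_{J_m})_{t_m}|\cdots|(w_{J_0})_{t_0}.
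\]
By Lemma~\ref{lem:root}, the tree $t=B_+(t_0,\ldots,t_m)$ runs exactly once through $\ST(n)$. By \eqref{eq:wt}, its term is $(-1)^{i(t)}w_t$.
\end{proof}

The formula is cancellation-free. Indeed, $w_t$ lies in $\tT_+(V)^{\otimes i(t)}$, so terms of opposite signs lie in different direct summands. If the letters are taken from a basis of $V$, then every $w_t$ is a basis monomial, and equal monomials carry equal signs.

\begin{example}
From $S(a_1)=-a_1$, the recursion \eqref{eq:recursion} gives $S(a_1a_2)=-a_1a_2+a_1|a_2+a_2|a_1$, and then one term for each of the eleven trees in $\ST(3)$:
\begin{align*}
S(a_1a_2a_3)={}&-a_1a_2a_3+a_1a_2|a_3+a_1a_3|a_2+a_2a_3|a_1+a_1|a_2a_3+a_3|a_1a_2\\
&-a_1|a_2|a_3-a_1|a_3|a_2-a_2|a_3|a_1-a_3|a_1|a_2-a_3|a_2|a_1.
\end{align*}
The choice of side in \eqref{eq:axioms} matters. The other recursion, $S(w)=-\sum_{A\subsetneq[n]}S(w_A)|w^{(A)}$, produces thirteen terms here, because $a_2|a_1|a_3$ occurs once with each sign.
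\end{example}

\begin{remark}
In \cite{CV} the mirrored pre-order is called the \emph{ascent-free linearization} of $t$. The name is explained as follows. List the internal vertices so that parents precede their children, and call two successive entries $u,v$ an \emph{ascent} if $u$ lies on a branch to the left of $v$. (This is how ascents are used in the proof of \cite[Lem.~6.7]{CV}.) A successive pair is not an ascent exactly when $u$ is an ancestor of $v$ or lies on a branch to its right, that is, when $u$ precedes $v$ in mirrored pre-order. As this is a total order, it gives the only list without ascents.
\end{remark}

\section{Applications of the antipode formula}
\label{sec:applications}

The results of this section are known. We include them to show that they require nothing beyond Lemma~\ref{lem:root} and Theorem~\ref{thm:main}.

\subsection{The commutative case}
The symmetric algebra $\sS(\tT_+(V))$ is a Hopf algebra for the coproduct \eqref{eq:coproduct}, with bars replaced by commutative products. In \cite{CV} its antipode is obtained from the forest formula of \cite{MP}.

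\begin{corollary}[{\cite[Thm.~5.12]{CV}}]
The antipode of $\sS(\tT_+(V))$ sends $w=a_1\cdots a_n$ to $\sum_{t\in\ST(n)}(-1)^{i(t)}\prod_{B\in\pi(t)}w_B$.
\end{corollary}

\begin{proof}
The projection $\tT(\tT_+(V))\to\sS(\tT_+(V))$ is a bialgebra morphism, so it commutes with the antipodes. Apply it to \eqref{eq:main}.
\end{proof}

\subsection{Free cumulants and free Wick polynomials}
Let $\A$ be a unital complex algebra and $\varphi:\A\to\mathbb{C}$ a unital linear functional. Take $V=\A$, and let $\Phi$ be the character that sends a word to the value of $\varphi$ on the product of its letters in $\A$. Its convolution inverse is $\Phi\circ S$. For $w=a_1\cdots a_n$ with $n\ge1$, the free cumulants \cite{EFP15,EFP18} and the free Wick polynomials \cite{EFPTZ} are given by
\begin{equation}
\label{eq:kW}
k_n(a_1,\ldots,a_n)=\sum_{1\in A\subseteq[n]}\Phi(w_A)\,\Phi(S(w^{(A)})),\qquad
W(w)=\sum_{A\subseteq[n]}w_A\,\Phi(S(w^{(A)})).
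\end{equation}
A Schröder tree $B_+(t_0,\ldots,t_m)$ is called \emph{prime} if $t_0=\circ$.

\begin{proposition}[{\cite{JMNT}, \cite[Sec.~7]{CV}}]
For $t\in\ST(n)$, put
\[
c_t:=(-1)^{i(t)-1}\prod_{B\in\pi(t),\,B\ne R(t)}\Phi(w_B).
\]
Then
\[
k_n(a_1,\ldots,a_n)=\sum_{\substack{t\in\ST(n)\\ t\text{ prime}}}c_t\,\Phi(w_{R(t)}),\qquad
W(w)=\sum_{t\in\ST(n)}c_t\,\big(w_{R(t)}-\Phi(w_{R(t)})\uno\big).
\]
\end{proposition}

\begin{proof}
For $A\neq\emptyset$, apply Theorem~\ref{thm:main} to each gap of $A$. By Lemma~\ref{lem:root}, this gives $\Phi(S(w^{(A)}))=\sum_{t:\,R(t)=A}c_t$. For $A=\emptyset$, the theorem gives $\Phi(S(w))=-\sum_{t}c_t\,\Phi(w_{R(t)})$. Substitute these values in \eqref{eq:kW}, and note that $1\in R(t)$ exactly when the gap $J_0$ is empty, that is, when $t$ is prime.
\end{proof}

\end{document}
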